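# Pseudo-Anosov maps with vanishing SAF invariant in every component of every stratum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every connected component of every stratum of abelian differentials of genus $g\ge3$ contains infinitely many pseudo-Anosov maps with vanishing Sah–Arnoux–Fathi invariant and stretch factor of any prescribed degree $3\le d\le g$. No other degree is possible. The stretch factors are explicit, and the same numbers occur in all components of genus $g$. This completes the list of stretch factor degrees in each component. The construction also gives stretch factors of odd degree in the Torelli group.

## 1. Introduction

Let $\mathcal C$ be a connected component of a stratum $\mathcal H(m_1,\dots,m_l)$ of abelian differentials of genus $g$, with all $m_i\ge 1$. A pseudo-Anosov map *lies in* $\mathcal C$ if it is an orientation-preserving affine automorphism of a translation surface in $\mathcal C$. Its *degree* is the algebraic degree of its stretch factor $\lambda$. We call it *SAF-zero* if its Sah–Arnoux–Fathi invariant vanishes. By [CS, Lemma 2] and [DS, Theorem 1], which rest on work of Calta and Smillie,
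$$\text{the map is SAF-zero}\iff \mathbb Q(\lambda)=\mathbb Q(\lambda+\lambda^{-1}).\tag{1}$$

### Previous results

* Arnoux and Yoccoz [AY] gave one SAF-zero map in each genus $g\ge3$. Examples on particular lattice surfaces were found by Arnoux–Schmidt [AS] and Calta–Schmidt [CS]. See also Winsor [W] on Hecke triangle groups.
* Do and Schmidt [DS, Theorem 2] constructed infinite families of degree 3 in the component $\mathcal H^{\rm hyp}(2,2)$. They also described the Arnoux–Rauzy family in $\mathcal H^{\rm odd}(2,2)$.
* Strenner [S1] proved that lifts from nonorientable surfaces are SAF-zero. In [S2] he determined the stretch factor degrees in each genus, including for nonorientable surfaces, without prescribing the stratum. The deck involution pairs the zeros of a lift, so lifts miss every stratum in which some order occurs an odd number of times, such as $\mathcal H(2g-2)$.
* Lanneau and Liechti [LL1] realized every *even* degree up to $2g$ in every component, with $[\mathbb Q(\lambda):\mathbb Q(\lambda+\lambda^{-1})]=2$. Those maps are not SAF-zero.

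To our knowledge, it was not known whether every component of genus at least 3 contains an SAF-zero map, or a map of odd degree.

### New results

**Theorem A.** *Let $\mathcal C$ be a component of a stratum of genus $g\ge2$. Then $\mathcal C$ contains an SAF-zero pseudo-Anosov map of degree $d$ if and only if $3\le d\le g$. In that case it contains infinitely many, with pairwise distinct trace fields.*

The stretch factors are explicit. Fix $d\ge3$. Let $Z$ be the set of nonnegative integers among $d-1,d-3,\dots$, and $H$ the set of positive integers among $d-2,d-4,\dots$. Put
$$F(z)=\frac{\prod_{\eta\in H}(z-\eta)}{\prod_{\theta\in Z}(z-\theta)},\qquad Y(z)=-F'(d-2)\,(z-d+2),\qquad \Theta=\frac YF .$$
For an integer $n\ge1$, let $\xi_n$ be the largest real solution of
$$\Psi(z):=\frac{\Theta(z)}z-\frac1{\Theta(z)}=n,$$
and set $\lambda_{d,n}=1+n\,\Theta(\xi_n)$.

For example, if $d=3$ then $\Theta=z(z-2)$, and $\lambda_{3,n}$ is the largest root of
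$$t^3-(n^3+2n^2+3)t^2+(2n^2+3)t-1 .$$

**Theorem B.** *Let $3\le d\le g$. There is a positive integer $n_0$ such that, for every positive multiple $n$ of $n_0$:*

1. *every component of every stratum of genus $g$ contains an SAF-zero pseudo-Anosov map with stretch factor $\lambda_{d,n}$;*
2. *the field $\mathbb Q(\lambda_{d,n})$ is totally real of degree $d$.*

*Each number field equals $\mathbb Q(\lambda_{d,n})$ for at most finitely many $n$.*

**Corollary C.** *In every component of every stratum of genus $g\ge2$, the degrees of pseudo-Anosov maps are exactly the even integers in $[2,2g]$ and the odd integers in $[3,g]$.*

The even degrees in Corollary C are due to [LL1]. In [LL2], Lanneau and Liechti state as an open problem the construction of odd stretch factor degrees in the Torelli group. Our method gives such examples in every genus $g\ge10$. We do not claim that the following range is optimal.

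**Corollary D.** *If $d\ge3$ and $g\ge4d-2$, then some product of Dehn twists about separating curves on the closed surface of genus $g$ is pseudo-Anosov with stretch factor of degree $d$.*

### Method

We apply Penner's construction [P] to square-tiled surfaces built from trees. The main step is a word in Dehn twists whose eigenvalue equation has the form
$$X(\xi)W(\xi)=(1+\tau)(1-\xi/\tau).$$
Here $\xi$ generates the trace field, $\tau$ generates $\mathbb Q(\lambda)$, and $X,W$ are continued fractions attached to two parts of the tree. We use the classical Stieltjes expansion to choose the twist exponents so that $\tau=\Theta(\xi)$ solves this equation identically. The case $d=3$, $n=1$ gives the stretch factor of the known double heptagon example [AS].

## 2. The numbers $\lambda_{d,n}$

Put $r=\lceil d/2\rceil$. Then $|Z|=r$ and $|H|=r-1$, and exactly one point of $H$ lies between any two consecutive points of $Z$. Hence
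$$F(z)=\sum_{\theta\in Z}\frac{c_\theta}{z-\theta},\qquad c_\theta\in\mathbb Q_{>0}.\tag{2}$$
In particular $F'<0$ on $\mathbb R\setminus Z$, so $Y$ has positive slope. The function $\Theta$ has simple zeros on $Z$, simple poles on $H\setminus\{d-2\}$, and a double pole at $\infty$. It is positive on $(d-1,\infty)$.

**Lemma 1.** *We have $\xi_n>d-1$ and $\xi_n\to\infty$. The number $\lambda=\lambda_{d,n}$ satisfies $\lambda>1$ and*
$$\frac{\lambda-1}{n}=\Theta(\xi_n),\qquad \frac{(\lambda-1)^2}{n^2\lambda}=\xi_n .\tag{3}$$
*Moreover $\mathbb Q(\lambda)=\mathbb Q(\lambda+\lambda^{-1})=\mathbb Q(\xi_n)$. For large $n$ this field is totally real of degree $d$, and each field occurs for only finitely many $n$.*

*Proof.* On $(d-1,\infty)$ the function $\Psi$ is continuous, with limits $-\infty$ and $+\infty$ at the two ends. This gives the claims on $\xi_n$, and shows that $\lambda>1$. Multiplying $\Psi(\xi_n)=n$ by $\Theta(\xi_n)$ gives $\lambda=\Theta(\xi_n)^2/\xi_n$, and (3) follows. By (3), $\lambda\in\mathbb Q(\xi_n)$ and $\lambda+\lambda^{-1}=2+n^2\xi_n$. So the three fields agree.

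The poles of $\Psi$ are $\infty$ and the points of $\{0,1,\dots,d-1\}\setminus\{d-2\}$, and all are simple. (The pole at $0$ comes from $1/\Theta$ if $d$ is odd, and from $\Theta/z$ if $d$ is even.) Write $\Psi=A/D$ with coprime $A,D\in\mathbb Z[z]$ of degrees $d$ and $d-1$. As $n\to\infty$, exactly $d-1$ roots of $A-nD$ converge to the distinct real roots of $D$. They are therefore real for large $n$. The remaining root is $\xi_n$.

For irreducibility we argue as in [S2]. If $A-nD$ is reducible and $n$ is large, it has a nonconstant factor in $\mathbb Z[z]$ that does not vanish at $\xi_n$. The roots of this factor are bounded independently of $n$, and its leading coefficient divides that of $A$. There are only finitely many such polynomials. Each occurs for at most one $n$, since $A-nD$ and $A-n'D$ have no common root for $n\ne n'$. So $A-nD$ is irreducible for large $n$.

Finally, Siegel's theorem [Si] says that a rational function with at least three distinct poles takes integer values at only finitely many points of a given number field. It applies to $\Psi$, which has $d\ge3$ poles. ∎

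## 3. Penner's construction within a component

An *origami* is a connected closed translation surface tiled edge to edge by unit squares. Its *rows* and *columns* are the cycles of squares obtained by moving right and up, respectively. We call both *bands*.

Let $\Omega$ be the symmetric matrix, indexed by bands, whose entry for a row and a column is their number of common squares. Its other entries are zero. For a band $c$, let $Q_c$ be the linear map that replaces the coordinate $x_c$ by $x_c+(\Omega x)_c$ and fixes all other coordinates. Maps $Q_c$ for bands of the same type commute, and $Q_c^j$ adds $j(\Omega x)_c$ to $x_c$.

The next lemma is a form of Penner's theorem. We include a proof because we need to control the component.

**Lemma 2.** *Let $O$ be an origami in $\mathcal C$. Let $M$ be a product of the matrices $Q_c$ in which every band occurs. If $M$ has a positive eigenvector with eigenvalue $\lambda>1$, then $\mathcal C$ contains a pseudo-Anosov map with stretch factor $\lambda$.*

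*Proof.* Let $U$ be the set of complex vectors $\zeta$ such that $\zeta_a$ lies in the open first quadrant for each row $a$, and $\zeta_b$ lies in the open fourth quadrant for each column $b$. For $\zeta\in U$, replace each square lying in row $a$ and column $b$ by the parallelogram with bottom side $\zeta_b$ and left side $\zeta_a$. Keeping the gluings gives a translation surface $S(\zeta)$.

The set $U$ is convex, and the choice $\zeta_a=1+i$, $\zeta_b=1-i$ gives a rotated and scaled copy of $O$. So every $S(\zeta)$ lies in $\mathcal C$.

We claim that $S(Q_c\zeta)\cong S(\zeta)$ whenever $\zeta$ and $Q_c\zeta$ lie in $U$. Suppose $c$ is a row, and cut the surface into rows. Unrolled in the plane, the row $c$ is the strip between a periodic broken line and its translate by $\zeta_c$. The period is $(\Omega\zeta)_c$. Adding this period to $\zeta_c$ changes neither the strip nor the labels of its boundary edges. The other rows are unchanged. The same argument applies to columns, which proves the claim.

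Let $J$ be the diagonal matrix with entries $1$ on rows and $-1$ on columns. Then $Q_c^{-1}=JQ_cJ$. Write $M=Q_{c_m}\cdots Q_{c_1}$. The reversed product dominates $I+\Omega$ entrywise, so it has a positive eigenvector $y_0$, with eigenvalue $\lambda'>0$. Put $y=Jy_0$. Then $My=y/\lambda'$, and
$$Q_{c_j}\cdots Q_{c_1}y=\frac1{\lambda'}\,J\,Q_{c_{j+1}}\cdots Q_{c_m}y_0\qquad(0\le j\le m).$$
Let $x$ be the given positive eigenvector of $M$. The last formula shows that all the vectors $Q_{c_j}\cdots Q_{c_1}(x+iy)$ lie in $U$. By the claim,
$$S(x+iy)\cong S(\lambda x+iy/\lambda')=\operatorname{diag}(\lambda,1/\lambda')\cdot S(x+iy).$$
Comparing areas gives $\lambda'=\lambda$. So $S(x+iy)$ has an affine automorphism with derivative $\operatorname{diag}(\lambda,\lambda^{-1})$. ∎

## 4. Tree origamis

A *plug* $P_j$, for $j\ge1$, is a horizontal block of $j$ squares in which the top of the $i$-th square is glued to the bottom of the $(j+1-i)$-th.

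Let $T$ be a tree with $d\ge2$ vertices. A *tree origami* on $T$ has one row for each vertex $a$. This row is a cyclic sequence of *items*: one square for each edge at $a$, and any number of plugs. For each edge of $T$, the top of each of its two squares is glued to the bottom of the other. Thus each edge gives a column of two squares, and every other column lies inside a plug.

### The zeros

A *gap* is a vertical unit segment separating consecutive items of a row. A row with one item has one gap. Each edge of $T$ has two *sides*. The left side links the two gaps immediately to the left of its two squares, and the right side links the two gaps immediately to their right. Each plug links the gaps at its two ends.

These links arrange all the gaps in a single cycle, which we call the *contour*. This is clear for one edge with no plugs. Attaching a new end vertex replaces a gap by a sequence gap, side, gap, side, gap. Inserting a plug replaces a gap by a sequence gap, plug, gap. Both operations preserve the property.

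Give gaps length $0$, sides length $1$, and the plug $P_j$ length $2\lfloor j/2\rfloor$. The contour becomes a circle, whose length we denote by $\ell$. Call $P_j$ *odd* if $j$ is odd.

**Lemma 3.** *If there are odd plugs, their midpoints cut the contour into arcs. The vertices of the tiling then correspond to these arcs, and the order of each vertex as a zero is the length of its arc. If there are no odd plugs, the tiling has two vertices, each of order $\ell/2-1$.*

*Proof.* Cut the surface into rows. Each lattice point on the boundary of a row carries angle $\pi$. A side identifies the top end of each of its gaps with the bottom end of the other.

In $P_j$, label the lattice points $t_0,\dots,t_j$ along the top and $b_0,\dots,b_j$ along the bottom. The identifications are $t_{i-1}\sim b_{j-i}$ and $t_i\sim b_{j+1-i}$ for $1\le i\le j$. They form two chains, each containing $j-1$ points that are not corners of the plug. If $j$ is even, the chains join $t_0$ to $t_j$ and $b_0$ to $b_j$. If $j$ is odd, they join $t_0$ to $b_0$ and $t_j$ to $b_j$.

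So two strands of identifications run along the contour. They swap at each side, pass through each even plug, and are joined to each other at each end of an odd plug.

Consider an arc between odd plugs $P_j$ and $P_{j'}$ that contains $\sigma$ sides and the even plugs $P_{j_1},\dots,P_{j_q}$. It contains $\sigma+q+1$ gaps and gives one vertex, of angle
$$2\pi(\sigma+q+1)+2\pi\sum_i(j_i-1)+\pi(j-1)+\pi(j'-1).$$
This equals $2\pi(1+\text{length of the arc})$.

If there are no odd plugs, the strands swap $2d-2$ times and so close up separately. Each has total angle $\pi\ell$. ∎

### Reaching every component

Let $d\ge3$ and $r=\lceil d/2\rceil$. Call a tree origami with $d$ rows *admissible* if:

* $T$ consists of a root $o$ with paths, called *legs*, attached to it at their ends;
* one distinguished leg has $r-1$ vertices, so the other legs have $\lfloor d/2\rfloor$ vertices in total;
* some plug lies at a vertex outside the distinguished leg, possibly at $o$.

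We write $s$ for the vertex of the distinguished leg adjacent to $o$, and $|a|$ for the distance from $o$ to $a$.

We use the classification of Kontsevich and Zorich [KZ] for $g\ge3$. The hyperelliptic surfaces in $\mathcal H(2g-2)$ form a component. So do the hyperelliptic surfaces in $\mathcal H(g-1,g-1)$ whose zeros are exchanged by the involution. These are the two *hyperelliptic components*. If $g\ge4$ and all $m_i$ are even, the stratum has exactly two non-hyperelliptic components, distinguished by spin parity. Every other stratum has exactly one non-hyperelliptic component.

**Proposition 4.** *If $3\le d\le g$, every component of every stratum of genus $g$ contains an admissible tree origami with $d$ rows.*

*Proof.* **Hyperelliptic components.** Take two legs, so that $T$ is a path. Put a single plug $P_j$ at the far end of the undistinguished leg. By Lemma 3, the choice $j=2(g-d)+1$ gives a surface in $\mathcal H(2g-2)$, and $j=2(g-d)+2$ gives one in $\mathcal H(g-1,g-1)$.

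Each row has at most two items. Rotating every item by $\pi$ about its centre therefore respects all the gluings and defines an involution. It fixes two points in each row and the midpoints of the $j$ horizontal edges of the plug.

In the first case it also fixes the zero, which gives $2d+j+1=2g+2$ fixed points. In the second case we already have $2d+j=2g+2$ fixed points, the maximum allowed by Riemann–Hurwitz, so the zeros are exchanged. In both cases the surface lies in the hyperelliptic component.

**A non-hyperelliptic component of any stratum.** Take any tree of the admissible shape, and insert $g-d$ plugs $P_2$ anywhere. The contour has length $2g-2$. Starting from a gap of row $o$, mark the points at distances
$$0,\quad m_1,\quad m_1+m_2,\quad\dots,\quad m_1+\dots+m_{l-1}$$
along it. Each mark is a gap or the midpoint of a plug $P_2$. In the first case insert a plug $P_1$ there. In the second case replace that $P_2$ by $P_3$. The result is admissible, and it lies in $\mathcal H(m_1,\dots,m_l)$ by Lemma 3.

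Every vertex of the tiling is a zero, so the bands are maximal cylinders. In a hyperelliptic component, the involution preserves every cylinder. Indeed, a generic closed geodesic of the cylinder projects to a simple closed geodesic on the quotient sphere, which has only one zero. By Gauss–Bonnet, the complementary disc without that zero contains exactly two simple poles. Its preimage is an invariant annulus inside the cylinder.

In our surface, row $o$ contains a plug $P_1$ and at least two edge squares. Each of these three squares is the only square of its column in row $o$. An involution preserving all cylinders would fix their three centres. But a rotation by $\pi$ has only two fixed points on the core of a row. So the surface is not in a hyperelliptic component.

**Spin parity.** It remains to obtain both parities when $g\ge4$ and all $m_i$ are even. The parity is the Arf invariant of a quadratic form $q$ on mod 2 homology. This form satisfies $q(x+y)=q(x)+q(y)+x\cdot y$, and it equals $1$ on simple closed geodesics avoiding the zeros [KZ, §3].

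Let $\alpha_a$ be the core of row $a$. Let $\beta_a$ be the sum of the vertical core of the plug $P_1$ at the first mark and the cores of the edge columns along the path from $o$ to $a$. These classes form $d$ mutually orthogonal symplectic pairs, with $q(\alpha_a)=1$ and $q(\beta_a)=|a|+1$.

Now consider a plug $P_2$ or $P_3$ in row $a$. It contains a closed geodesic $\gamma$ joining the bottom midpoint of its last square to the top midpoint of its first. It also contains a closed geodesic $\gamma'$ joining the bottom midpoint of its first square to the top midpoint of its last. These two curves cross each other once, cross $\alpha_a$ once each, and miss all the other curves considered. Thus $(\gamma+\beta_a,\gamma'+\beta_a)$ is a further symplectic pair, orthogonal to the others, and $q$ equals $|a|$ on both members.

We now have $g$ pairs, hence a symplectic basis. The parity is therefore
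$$\#\{a:|a|\text{ even}\}+\#\{\text{plugs }P_2,P_3\text{ at vertices with }|a|\text{ odd}\}\pmod 2 .$$
If $g>d$, we can place one of the initial plugs either at $o$ or at $s$, and these choices give opposite parities. If $g=d\ge4$, put $m=\lfloor d/2\rfloor\ge2$. Take either one undistinguished leg with $m$ vertices, or undistinguished legs with $1$, $1$ and $m-2$ vertices, omitting the last if $m=2$. The numbers of vertices with $|a|$ even differ by one, so both parities occur. ∎

## 5. The word and its eigenvalue

Fix an admissible tree origami. Let $e$ be the column of the edge joining $o$ and $s$. A *weighting* assigns a positive rational number $k_c$ to each band $c$, with $k_e=1$.

For $a\ne o$, let $w_a$ be the weight of the column joining $a$ to its parent, so that $w_s=1$. For every vertex $a$, put
$$p_a=\sum_{b}k_b\,\Omega_{ab}^2,$$
where $b$ runs over the columns inside the plugs of row $a$. If $a$ has no plug, then $p_a=0$. Otherwise $p_a$ can be any positive rational number.

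Working from the ends of the legs towards the root, define rational functions
$$E_a(z)=\frac z{k_a}-w_a-p_a-\sum_{a'\text{ child of }a}\Big(w_{a'}+\frac{w_{a'}^2}{E_{a'}(z)}\Big)\qquad(a\ne o).$$
Each $E_a(z)$ tends to $+\infty$ as $z\to+\infty$. Put
$$X=E_s,\qquad W(z)=\frac z{k_o}-1-p_o-\sum_{\substack{a\text{ child of }o\\ a\ne s}}\Big(w_a+\frac{w_a^2}{E_a(z)}\Big).$$

Let $n$ be a positive integer such that all $nk_c$ are integers. Define
$$M_n=\Big(Q_e^{\,n-1}\prod_{\text{columns }b\ne e}Q_b^{\,nk_b}\Big)\cdot Q_s^{\,nk_s}\cdot Q_e\cdot\prod_{\text{rows }a\ne s}Q_a^{\,nk_a}.\tag{4}$$
This word twists all rows and then all columns, except that one twist about $e$ is moved ahead of the twists about $s$.

**Proposition 5.** *Let $\lambda>1$, $\tau=(\lambda-1)/n$ and $\xi=\tau^2/\lambda$. Suppose that all $E_a(\xi)$ are finite and positive, and that*
$$X(\xi)\,W(\xi)=(1+\tau)(1-\xi/\tau).\tag{5}$$
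*Then $M_n$ has a positive eigenvector with eigenvalue $\lambda$.*

*Proof.* Define positive numbers on the rows by
$$h_o=1,\qquad h_s=\frac{1+\tau}{X(\xi)},\qquad h_a=\frac{w_a\,h_{\mathrm{parent}(a)}}{E_a(\xi)}\quad(a\ne o,s).$$
For rows $a,a'$, let $\Phi_{aa'}=\sum_b\Omega_{ab}k_b\Omega_{a'b}$. For $a\ne a'$, this is the weight of the edge $aa'$, or zero if there is no such edge. The diagonal entry $\Phi_{aa}$ is $p_a$ plus the sum of the weights of the edges at $a$.

Put $R_a=\xi h_a/k_a-(\Phi h)_a$. The definitions give $R_a=E_a(\xi)h_a-w_ah_{\mathrm{parent}(a)}$ for $a\neq o$, and $R_o=W(\xi)-h_s$. By (5), $W(\xi)=(1-\xi/\tau)h_s$. Hence
$$R_o=-\tau h_s/\lambda,\qquad R_s=\tau h_o,\qquad R_a=0\quad(a\ne o,s).\tag{6}$$

Define a vector $x$ on the rows $a$, the columns $b\ne e$, and the column $e$ by
$$x_a=\frac{h_a}\lambda,\qquad x_b=\frac{k_b}{\tau}\sum_a\Omega_{ab}h_a,\qquad x_e=\frac{h_o+h_s}\tau-\frac{h_s}\lambda .$$
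It is positive because $\tau<\lambda$. For a row $a$, the quantity $(\Omega x)_a$ equals $(\Phi h)_a/\tau$, with $h_s/\lambda$ subtracted when $a\in\{o,s\}$. Using (6), we obtain
$$(\Omega x)_a=\frac{\xi h_a}{\tau k_a}\quad(a\ne s),\qquad (\Omega x)_s=\frac{\xi h_s}{\tau k_s}-h_o-\frac{h_s}\lambda .$$

Note that $n\xi/\tau=1-1/\lambda$. We now apply the four factors of (4) to $x$, from right to left.

1. Each row coordinate with $a\ne s$ becomes $h_a/\lambda+(1-1/\lambda)h_a=h_a$.
2. The coordinate at $e$ increases by $h_o+h_s/\lambda$. So the quantity $(\Omega x)_s$ becomes $\xi h_s/(\tau k_s)$.
3. The coordinate at $s$ becomes $h_s$.
4. Each column coordinate with $b\ne e$ becomes $(1+n\tau)x_b=\lambda x_b$. The coordinate at $e$ becomes
$$x_e+h_o+\frac{h_s}\lambda+(n-1)(h_o+h_s)=\frac{\lambda(h_o+h_s)}\tau-h_s=\lambda x_e .$$

Since $h_a=\lambda x_a$ for every row, $M_nx=\lambda x$. ∎

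## 6. Choosing the weights

Let $\mathcal S_m$ be the set of functions $B\in\mathbb Q(z)$ with $B(0)\ge0$ that have the form
$$B(z)=B(\infty)+\sum_{i=1}^m\frac{b_i}{z-u_i},$$
with real $b_i>0$ and distinct real $u_i>0$. The next lemma is a Stieltjes expansion in which we prescribe which $p_i$ are nonzero.

**Lemma 6.** *Let $B\in\mathcal S_m$ and $I\subset\{0,\dots,m\}$. Suppose that $I$ is empty if and only if $B(0)=0$. Then there are rational numbers $k_i,w_i>0$ for $1\le i\le m$, and $p_i\ge0$ for $0\le i\le m$, such that $p_i>0$ exactly for $i\in I$ and the recursion*
$$L_m=p_m,\qquad L_{i-1}=p_{i-1}+w_i+\frac{w_i^2}{z/k_i-w_i-L_i}$$
*gives $L_0=B$.*

*Proof.* We use induction on $m$. If $m=0$, take $p_0=B$.

Let $m\ge1$. Write $B(0)=p_0+\delta$ with nonnegative rational terms, where $p_0>0$ exactly when $0\in I$, and $\delta>0$ exactly when $I$ meets $\{1,\dots,m\}$. Put $G=B-B(\infty)$ and $w_1=B(\infty)-p_0$. Then $w_1=\delta-G(0)>\delta$.

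The function $G$ has negative derivative between its poles. Its $m-1$ finite zeros are therefore simple and lie between consecutive $u_i$, and $1/G$ has negative residues there. Also $1/G=z/\sum b_i+O(1)$ at infinity. So we can write
$$\frac{w_1^2}{G}=\frac z{k_1}-w_1-\widetilde B,$$
where $k_1\in\mathbb Q_{>0}$, and $\widetilde B\in\mathbb Q(z)$ is finite at infinity and has $m-1$ simple positive poles with positive residues. Evaluating at $0$ gives
$$\widetilde B(0)=\frac{w_1^2}{w_1-\delta}-w_1=\frac{w_1\delta}{w_1-\delta}.$$
Thus $\widetilde B\in\mathcal S_{m-1}$, and $\widetilde B(0)=0$ exactly when $\delta=0$. By induction we can arrange $L_1=\widetilde B$. Then $L_0=p_0+w_1+G=B$. ∎

**Proposition 7.** *Every admissible tree origami with $d$ rows has a weighting for which*
$$XW=(1+\Theta)(1-z/\Theta)\quad\text{in }\mathbb Q(z).\tag{7}$$

*Proof.* Since $\Theta=Y/F$, we have
$$\Big(\frac1F+\frac1Y\Big)(Y-zF)=(1+\Theta)\Big(1-\frac z\Theta\Big).\tag{8}$$
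It therefore suffices to arrange $X=c\,(1/F+1/Y)$ and $W=(Y-zF)/c$ for some rational $c>0$.

*The constant.* Put $u=-(1/F+1/Y)(0)$ and $v=-(Y-zF)(0)$. We have $Y(0)<0$. If $d$ is even, (2) gives $(1/F)(0)<0$ and $(zF)(0)=0$. If $d$ is odd, it gives $(1/F)(0)=0$ and $(zF)(0)>0$. In both cases $u,v>0$ and $uv>1$. Choose a rational $c$ with
$$1/u\le c<v,$$
taking $c=1/u$ exactly when the distinguished leg has no plug.

*The distinguished leg.* Set $k_s=1/c$ and
$$B_s=cz-1-c\,(1/F+1/Y).$$
We have $1/F=z+O(1)$ at infinity, and $1/F$ has the negative residue $1/F'(\eta)$ at each $\eta\in H$. By the definition of $Y$, the pole of $1/Y$ cancels the pole of $1/F$ at $d-2$. Also $B_s(0)=cu-1\ge0$. So $B_s\in\mathcal S_{r-2}$, and $B_s(0)=0$ exactly when the leg has no plug.

Number the vertices of this leg $0,\dots,r-2$, starting at $s$. Apply Lemma 6 to $B_s$, with $I$ the set of vertices carrying plugs. The resulting weights give $X=cz-1-B_s$, as required.

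*The root and the other legs.* Choose $k_o>0$ so that $1/k_o$ is the slope of $Y/c$. By (2),
$$B_o:=\frac z{k_o}-1-\frac{Y-zF}c=\Big(\frac vc-1\Big)+\sum_{\theta\in Z,\ \theta>0}\frac{c_\theta}{c}\,\frac z{z-\theta}.$$
The sum has $\lfloor d/2\rfloor$ terms. Distribute them among the undistinguished legs, giving each leg as many terms as it has vertices.

Divide the constant $v/c-1>0$ into positive rational shares: one for each undistinguished leg that carries a plug, and one for $o$ if it carries a plug. By admissibility there is at least one recipient. Let $p_o$ be the share of $o$, or zero if it has none.

A leg with $m$ vertices has now received a function in $\mathcal S_m$, which is positive at $0$ exactly when the leg carries a plug. Number its vertices $1,\dots,m$ away from $o$, and apply Lemma 6 with $I$ the set of its vertices carrying plugs. Since $0\notin I$, the function received equals $w_a+w_a^2/E_a$, where $a$ is the first vertex of the leg. Summing over the legs gives $W=z/k_o-1-B_o$, as required. ∎

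## 7. Proofs of the main results

**Proof of Theorem B.** There are finitely many components in genus $g$. In each, choose an admissible tree origami with $d$ rows by Proposition 4, and a weighting by Proposition 7.

Let $n_0$ be a common denominator of all the weights. Since $\xi_n\to\infty$, we may take $n_0$ so large that, for $n\ge n_0$, all $E_a(\xi_n)$ are finite and positive and all conclusions of Lemma 1 hold.

Let $n$ be a positive multiple of $n_0$, and put $\lambda=\lambda_{d,n}$. By (3), the numbers in Proposition 5 are $\xi=\xi_n$ and $\tau=\Theta(\xi_n)$. So (7) gives (5). By Proposition 5 and Lemma 2, each component contains a pseudo-Anosov map with stretch factor $\lambda$. It is SAF-zero by (1) and Lemma 1. The claims about fields are also in Lemma 1. ∎

**Proof of Theorem A.** Theorem B gives the existence statements. The restriction on $d$ is known, and we recall the argument.

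Let $\lambda$ be the stretch factor of an SAF-zero map of degree $d$. One of $\pm\lambda$ is an eigenvalue of the action on homology, and it is the only eigenvalue of maximal modulus [M, Theorem 5.3]. This action is integral and symplectic of size $2g$, so $\lambda+\lambda^{-1}$ has degree at most $g$. By (1), $d\le g$.

Since $\lambda>1$ is a unit, $d\ne1$. Suppose $d=2$. By (1), the conjugate of $\lambda$ is not $\lambda^{-1}$, so it is $-\lambda^{-1}$. The spectrum on homology is closed under Galois conjugation and inversion. It therefore contains both $\lambda$ and $-\lambda$, a contradiction. ∎

**Proof of Corollary C.** The degree is at most $2g$, and every even value in $[2,2g]$ occurs by [LL1, Theorem 1]. If the degree is odd, then $\mathbb Q(\lambda)$ cannot be a quadratic extension of $\mathbb Q(\lambda+\lambda^{-1})$, so the map is SAF-zero. Theorem A now determines the odd degrees. ∎

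**Proof of Corollary D.** We use Penner's theorem in the following form [P; S2, §2]. Let two multicurves in minimal position fill a closed surface, with geometric intersection matrix $\Omega'$. Take a product of positive twists about curves of the first and negative twists about curves of the second, using every curve. This product is pseudo-Anosov. Its stretch factor is the Perron eigenvalue of the corresponding product of the matrices $Q'_c$, defined from $\Omega'$ as in Section 3.

Choose closed surfaces $\Sigma_1,\dots,\Sigma_{2d-1}$, each of genus at least 2, with total genus $g$. On each $\Sigma_i$ choose a filling pair of separating curves $\alpha_i,\beta_i$ in minimal position. For example, take an essential separating curve and its image under a high power of a pseudo-Anosov map.

Form the connected sum of $\Sigma_i$ and $\Sigma_{i+1}$ along small discs centred on $\beta_i\setminus\alpha_i$ and $\alpha_{i+1}\setminus\beta_{i+1}$, splicing $\beta_i$ to $\alpha_{i+1}$. This gives $2d$ separating curves
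$$\alpha_1,\quad\beta_1\#\alpha_2,\quad\dots,\quad\beta_{2d-2}\#\alpha_{2d-1},\quad\beta_{2d-1},$$
of which only consecutive ones meet.

The two complementary regions along an arc of a separating curve are distinct. So each old region is joined to at most one region of the preceding surface and at most one of the following surface. The new regions are therefore discs, and none is a bigon. Hence the curves in odd and even positions form a filling pair of multicurves in minimal position.

Now take the origami with $d$ rows in $\mathcal H^{\rm hyp}(2d-2)$ from Proposition 4, weighted by Proposition 7. Its $2d$ bands form a chain, with consecutive bands sharing one square. Match them in order with the curves above.

Since the intersection graph is a path, there is a positive rational diagonal matrix $\Delta=\operatorname{diag}(\delta_c)$ with $\delta_e=1$ and $\Omega'=\Delta\Omega\Delta$. The map $\Delta(Q'_c)^j\Delta^{-1}$ adds $j\delta_c^2(\Omega x)_c$ to the coordinate $x_c$.

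In (4), replace each $Q_c$ by $Q'_c$ and divide its exponent by $\delta_c^2$. The exponents at $e$ do not change, and the others are positive integers when $n$ is sufficiently divisible. The resulting matrix is $\Delta^{-1}M_n\Delta$. For large such $n$, its Perron eigenvalue is $\lambda_{d,n}$, which has degree $d$. ∎

**Example.** The stretch factors that Do and Schmidt realized in $\mathcal H^{\rm hyp}(2,2)$ also occur in $\mathcal H^{\rm hyp}(4)$. Take the path $s,o,a$ with a plug $P_1$ at $a$. Give the row $o$ and the plug column an integer weight $k\ge1$, give all other bands weight $1$, and take $n=1$. Then
$$X=z-1,\qquad E_a=z-k-1,\qquad W=\frac zk-2-\frac1{z-k-1}.$$
Identity (7) holds with $z(z-k-1)/k$ in place of $\Theta$. Let $\lambda$ be the largest root of
$$t^3-(2k+4)t^2+(k+4)t-1,$$
and put $\xi=(\lambda-1)^2/\lambda$. The cubic equation says that $\lambda-1=\xi(\xi-k-1)/k$, which also shows that $\xi>k+1$. So Proposition 5 and Lemma 2 apply.
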